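# A short proof of double exponential growth of the vorticity gradient in symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the vorticity gradient of a smooth two-dimensional Euler flow can grow double exponentially, for all time, in every bounded $C^3$ domain with an axis of symmetry. We give a short, self-contained proof that uses no expansion of the Green function. We flatten the boundary with one harmonic function and run the whole argument in the resulting coordinate. There the velocity estimate follows from two terms of the geometric series for the Cauchy kernel. We obtain Xu's inequality with explicit initial data and with the constant $1/8$ for every domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded $C^3$ domain, symmetric about the $x_2$-axis and tangent to the $x_1$-axis at the origin. It need not be simply connected. As in [Xu], we consider the Euler equation
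$$
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=(\partial_2\psi,-\partial_1\psi),\qquad \Delta\psi=\omega,\qquad \psi|_{\partial\Omega}=0,
$$
with $\omega(\cdot,0)=\omega_0$. All norms are $L^\infty(\Omega)$ norms.

**Theorem A** (Xu). *There are $c>0$ and a smooth $\omega_0$ with $\|\nabla\omega_0\|>\|\omega_0\|$ such that*
$$
\frac{\|\nabla\omega(\cdot,t)\|}{\|\omega_0\|}\ \ge\ \left(\frac{\|\nabla\omega_0\|}{\|\omega_0\|}\right)^{c\exp(c\|\omega_0\|t)}\qquad\text{for all }t\ge0 .
$$

### Previous results

Kiselev and Šverák [KS] proved Theorem A for the disc. Their proof has two parts. A "key lemma", computed from the explicit Green function, shows that the flow near the origin is hyperbolic. A moving trapezoid filled with vorticity $1$ then produces the growth.

Xu [Xu] extended the key lemma to general symmetric domains. He constructs a reflection $y\mapsto y^*$ across the curved boundary and approximates the Green function by $\frac1{2\pi}\log\frac{|x-y|}{|x-y^*|}$. He controls the remainder by differentiating its boundary values three times and finding cancellations. The key lemma is then derived from this expansion.

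Zlatoš [Z] proved double exponential growth on the half-plane, with the sharp asymptotic rate $2/\pi$. He also states this result for smooth symmetric domains, leaving to the reader an adaptation based on Xu's Green function estimates. Recent results on the sphere [CFQ] and the whole plane [CZ] concern other settings. Every previous route to Theorem A that I know of passes through Xu's expansion.

### What is new

A rotation by $\pi$ preserves the equation and the hypotheses. So we may assume that near the origin $\Omega=\{x_2>f(x_1)\}$, where $f$ is even and $f(0)=0$. Put $\Omega^+=\Omega\cap\{x_1>0\}$. We prove the following explicit form of Theorem A.

**Theorem 1.** *There is $\varepsilon_0(\Omega)>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$. Let $\omega_0\in C^\infty(\overline\Omega)$ be odd in $x_1$, with $0\le\omega_0\le1$ in $\Omega^+$ and $\omega_0=1$ where $x_1\ge\varepsilon$. Then*
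$$
\|\nabla\omega(\cdot,t)\|\ \ge\ (1/\varepsilon)^{\frac14\exp(t/2\pi)}\qquad\text{for all }t\ge0. \tag{1}
$$

**Theorem 1 implies Theorem A with $c=1/8$.** Take a smooth odd function $\chi$ with $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Let $\omega_0(x)=\chi(x_1/\varepsilon)$ with $\varepsilon$ small. Then $\|\omega_0\|=1$ and $1<\|\nabla\omega_0\|\le2/\varepsilon\le\varepsilon^{-2}$. Since $2\pi<8$, inequality (1) gives
$$
\|\nabla\omega(\cdot,t)\|\ge\|\nabla\omega_0\|^{\frac18\exp(t/8)} .\qquad\square
$$

The contribution of this paper is the proof, which simplifies the earlier ones in three ways.

1. **The analysis of the Green function disappears.** In a local conformal coordinate, odd reflection of the stream function is exact. We stay in that coordinate until the final line. We need no approximate image point and no estimate of a remainder kernel, which occupy Lemmas 1–4 and Proposition 1 of [Xu].
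2. **The velocity estimate is one complex inequality.** It covers both components on a whole half-disc. It follows from a one-line algebraic identity and the Schwarz lemma, with no expansion of logarithms and no adjustment of integration regions. This also shortens the proof for the disc.
3. **The dynamics is governed by one monotone function $\lambda(r,t)$.** The sides of the trapezoid move with speeds given directly by $\lambda$, so extremal velocities are not needed. The bounds on $\lambda$ all come from one exact integral, formula (5).

The moving trapezoid and the use of area preservation are ideas of [KS]. Truncating the strain integral with a single parameter follows [Z]. Conformal maps were used for Euler flows near corners in [LMW] and, for gradient growth, in [IMY]. The double exponential example of [IMY] has vorticity bounded below at a right-angle corner, so its odd reflection is discontinuous and it does not give Theorem A. Treating the distant boundary as a harmonic error appears in [HLY], and a related scaling estimate for the planar kernel appears in [E].

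## 2. Standard facts

We use the classical global well-posedness theory, which the statement of Theorem A presupposes (see [W, K, MP]). For smooth data there is a unique solution $\omega\in C^1(\overline\Omega\times[0,\infty))$. It is constant along particle trajectories, and the flow maps are area-preserving homeomorphisms of $\Omega$.

We also use three textbook facts about a bounded $C^{2,\alpha}$ domain.

- A harmonic function whose boundary values are the restriction of a smooth function belongs to $C^{2,\alpha}(\overline\Omega)$ [GT, Theorem 6.14]. Xu's proof also uses this Schauder theory.
- If such a function is positive in $\Omega$ and vanishes at a boundary point, its inner normal derivative there is positive (Hopf's lemma, [GT, Lemma 3.4]).
- The stream function belongs to $C^1(\overline\Omega)$, and $\|\nabla\psi\|\le C\|\omega\|$ ([GT, Theorem 9.15 and Lemma 9.17], with Sobolev embedding).

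Throughout, $C$ denotes constants that depend only on $\Omega$. In particular they do not depend on $\varepsilon$ or $t$.

Let $\omega_0$ be as in Theorem 1. By uniqueness, $\omega$ and $\psi$ remain odd in $x_1$. Hence $u_1=0$ on the axis, and the flow preserves $\Omega^+$. Therefore, at all times,
$$
0\le\omega\le1\ \text{ in }\Omega^+,\qquad \big|\{x\in\Omega^+:\omega(x,t)\ne1\}\big|\le\varepsilon\operatorname{diam}\Omega,\qquad \|\nabla\psi\|\le C. \tag{2}
$$

## 3. Flattening the boundary

Identify $\mathbb R^2$ with $\mathbb C$, and write $z=z_1+iz_2$. For $R>0$ let
$$
B=\{|z|<R\},\qquad B^+=B\cap\{z_2>0\},\qquad Q=B^+\cap\{z_1>0\}.
$$

**Lemma 2.** *For some $R\in(0,1)$ there is an injective $C^2$ map $F:\overline{B^+}\to\overline\Omega$, holomorphic in $B^+$, such that*
$$
F(0)=0,\qquad F'(0)=1,\qquad F(B^+)\subset\Omega,\qquad F([-R,R])\subset\partial\Omega,\qquad F(-\bar z)=-\overline{F(z)} .
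$$

*Proof.* Choose smooth boundary values that are nonnegative, even in $x_1$, zero near the origin, and not identically zero. Their harmonic extension $h\in C^2(\overline\Omega)$ is even in $x_1$ and positive in $\Omega$. By Hopf's lemma we may normalize it so that $\nabla h(0)=(0,1)$.

For small $d$, the set $V=\{|x_1|<d,\ f(x_1)<x_2<d\}\subset\Omega$ is simply connected. Let $\Phi$ be the holomorphic function on $V$ with $\operatorname{Im}\Phi=h$ and $\Phi(0)=0$. Since $\Phi'=\partial_2h+i\partial_1h$, we have $\Phi\in C^2(\overline V)$ and $\Phi'(0)=1$. The function $-\overline{\Phi(-\bar x)}$ has the same defining properties, so it equals $\Phi$.

Extend $\Phi$ to a $C^2$ map of a full neighbourhood of $0$. By the inverse function theorem it is a diffeomorphism near $0$. There $\operatorname{Im}\Phi$ vanishes on $\partial\Omega$ and increases strictly with $x_2$, so it has the sign of $x_2-f(x_1)$. Take $F=\Phi^{-1}$ and $R$ small. $\square$

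Decrease $R$ so that $|F'-1|\le1/4$, and let $J=|F'|^2$ be the Jacobian of $F$. Then
$$
\tfrac12\le J\le2,\qquad |J(z)-1|\le C|z|,\qquad \operatorname{Re}F(z)\ge z_1/2\ \text{ in }Q. \tag{3}
$$
The last inequality holds because $\operatorname{Re}F=0$ on the imaginary axis and $\partial_1\operatorname{Re}F=\operatorname{Re}F'\ge1/2$. In particular $F(Q)\subset\Omega^+$.

## 4. The velocity in the flat coordinate

Set $g(z,t)=J(z)\,\omega(F(z),t)$. By (2) and (3), $0\le g\le2$ in $Q$. For $r>0$ let $S_r=[-r,r]^2$, and define
$$
\lambda(r,t)=\int_{Q\setminus S_r}g(\zeta,t)\,d\mu(\zeta),\qquad d\mu=\frac4\pi\,\frac{\zeta_1\zeta_2}{|\zeta|^4}\,dA, \tag{4}
$$
where $dA$ is area measure. For $a,b>0$ consider the trapezoid
$$
T(a,b)=\{z:\ a<z_1<b,\ 0<z_2<z_1\},
$$
which is empty if $a\ge b$. For $a<b$, the substitution $\zeta_2=m\zeta_1$ gives
$$
\mu(T(a,b))=\frac4\pi\int_a^b\frac{d\zeta_1}{\zeta_1}\int_0^1\frac{m\,dm}{(1+m^2)^2}=\frac1\pi\log\frac ba. \tag{5}
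$$
Up to a null set, the part of $S_b\setminus S_a$ in the first quadrant consists of $T(a,b)$ and its mirror image in the diagonal. Hence
$$
0\le\lambda(a,t)-\lambda(b,t)\le\frac4\pi\log\frac ba\qquad(a<b). \tag{6}
$$
So $\lambda$ is nonincreasing in $r$ and uniformly Lipschitz in $\log r$. It is also nonnegative and continuous in $t$.

**Lemma 3.** *There is $K=K(\Omega)>0$ with the following property. If $F(z(t))$ is a particle trajectory, then whenever $z(t)\in B^+$ and $|z(t)|\le2r$,*
$$
\big|\dot z+\lambda(r,t)\,\bar z\big|<Kr. \tag{7}
$$

*Proof.* Fix $t$. Let $\varphi=\psi\circ F$ and $W=\partial_1\varphi-i\partial_2\varphi$. The chain rule gives $\Delta\varphi=g$ and $W=F'\cdot(\partial_1\psi-i\partial_2\psi)\circ F$. In particular $|W|\le C$, by (2). Since $u=-i(\partial_1\psi+i\partial_2\psi)$, we get from (3)
$$
\dot z=\frac{u\circ F}{F'}=\frac{-i\overline W}{J}=-i\overline W+O(|z|). \tag{8}
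$$

The function $\varphi$ vanishes on the real diameter. Extend $\varphi$ and $g$ to $B$ as odd functions of $z_2$. Then $\varphi\in C^1(B)$, and $\Delta\varphi=g$ in $B$ in the sense of distributions. Both functions are now odd in each variable separately. This symmetry gives $W(0)=0$ and
$$
\int_B\frac g\zeta\,dA=\int_{B\setminus S_r}\frac g\zeta\,dA=0,\qquad \int_{B\setminus S_r}\frac g{\zeta^2}\,dA=-2\pi i\,\lambda(r,t). \tag{9}
$$
Indeed, the first two integrals vanish because $g(-\zeta)=g(\zeta)$. In the third, write $\zeta^{-2}=(\zeta_1^2-\zeta_2^2-2i\zeta_1\zeta_2)/|\zeta|^4$. The real part cancels, and the four quadrants contribute equally to the imaginary part.

In $B$, the function $\varphi$ differs from the Newtonian potential $\frac1{2\pi}\int_B\log|z-\zeta|\,g\,dA$ by a harmonic function. Applying $\partial_1-i\partial_2$, we obtain
$$
W(z)=\frac1{2\pi}\int_B\frac{g(\zeta)}{z-\zeta}\,dA+H(z),\qquad H\text{ holomorphic in }B .
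$$
Both $W$ and the integral are bounded by $C$ and vanish at $z=0$. By the Schwarz lemma, $|H(z)|\le C|z|$.

For $\zeta\notin S_r$ we insert the identity
$$
\frac1{z-\zeta}=-\frac1\zeta-\frac z{\zeta^2}+\frac{z^2}{\zeta^2(z-\zeta)} .
$$
Using (9) and $|g|\le2$, we find for $|z|\le2r$ that
$$
|W(z)-i\lambda(r,t)z|\ \le\ C|z|+\int_{S_r}\frac{dA}{|z-\zeta|}+\int_{|\zeta|>r}\frac{|z|^2\,dA}{|\zeta|^2|z-\zeta|}\ \le\ Cr. \tag{10}
$$
To check the last inequality, rescale to $r=1$. Both integrals are then bounded uniformly for $|z|\le2$, because $|z-\zeta|^{-1}$ is locally integrable and the second integrand is at most $8|\zeta|^{-3}$ for $|\zeta|\ge4$.

Together, (8) and (10) give $\dot z=-\lambda(r,t)\bar z+O(r)$. This is (7), for a large enough $K$. $\square$

For a particle with $0<z_2\le z_1\le R/2$, we may take $r=z_1$ in (7). This gives
$$
|\dot z_1+\lambda(z_1,t)z_1|<Kz_1,\qquad |\dot z_2-\lambda(z_1,t)z_2|<Kz_1. \tag{11}
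$$

## 5. Proof of Theorem 1

Put $\delta=\sqrt\varepsilon$. Choose $\varepsilon_0$ so small that, for all $\varepsilon\le\varepsilon_0$,
$$
\frac1{2\pi}\log\frac R{2\delta}\ge K+\operatorname{diam}\Omega,\qquad \frac14\log\frac1\varepsilon\ge4\pi K+\log2. \tag{12}
$$
In particular $\delta<R/2<1/2$.

**Step 1: the strain is always large at small scales.** Let $E_t=\{z\in Q:\omega(F(z),t)\ne1\}$. By (2) and (3), the area of $E_t$ is at most $2\varepsilon\operatorname{diam}\Omega$, and $g\ge1/2$ on $Q\setminus E_t$. Outside $S_\delta$ the density of $\mu$ is at most $\delta^{-2}=1/\varepsilon$. So (5) and (12) give, for $r\le\delta$ and all $t\ge0$,
$$
\lambda(r,t)\ \ge\ \tfrac12\,\mu\big(T(\delta,R/2)\setminus E_t\big)\ \ge\ \frac1{2\pi}\log\frac R{2\delta}-\operatorname{diam}\Omega\ \ge\ K. \tag{13}
$$

**Step 2: a trapezoid that no particle can enter.** Define positive $C^1$ functions $a(t)$ and $b(t)$ by
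$$
\frac{\dot a}a=-\lambda(a,t)+K,\quad a(0)=2\varepsilon;\qquad\qquad \frac{\dot b}b=-\lambda(b,t)-K,\quad b(0)=\delta .
$$
By (6), these are globally Lipschitz equations for $\log a$ and $\log b$, so the solutions exist for all $t\ge0$. Since $b$ decreases, $b\le\delta$. Let $T_t=T(a(t),b(t))\subset Q$. We claim that
$$
\omega(\cdot,t)=1\quad\text{on }F(T_t)\qquad\text{for all }t\ge0. \tag{14}
$$

This holds at $t=0$, because $\operatorname{Re}F>\varepsilon$ on $T_0$ by (3). It therefore suffices to show that a particle lying in $F(T_t)$ at time $t$ was in $F(T_s)$ at every earlier time $s$.

Suppose not, and let $s<t$ be the last time at which it was outside $F(T_s)$. On $(s,t]$ its coordinate $z$ satisfies
$$
z_2>0,\qquad z_1-a>0,\qquad b-z_1>0,\qquad z_1-z_2>0 .
$$
At time $s$, one of these four quantities vanishes. It is not $z_2$, since the particle stays in $\Omega$. So one of the other three vanishes, and its derivative at time $s$ must be nonnegative. But by (11) and (13):

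- if $z_1=a$, then $\dot z_1<(-\lambda(a,s)+K)\,a=\dot a$;
- if $z_1=b$, then $\dot z_1>(-\lambda(b,s)-K)\,b=\dot b$;
- if $z_1=z_2$, then $\dot z_1-\dot z_2<2\,(K-\lambda(z_1,s))\,z_1\le0$.

In each case the derivative is negative. This contradiction proves (14).

**Step 3: the trapezoid stretches itself.** Let $L=\log(b/a)$. As long as $L>0$, we have $T_t\subset Q\cap(S_b\setminus S_a)$, and $g\ge1/2$ on $T_t$ by (14). Hence, by (5),
$$
\dot L=\lambda(a,t)-\lambda(b,t)-2K\ \ge\ \tfrac12\mu(T_t)-2K=\frac{L-4\pi K}{2\pi}.
$$
By (12),
$$
L(0)-4\pi K=\tfrac12\log\tfrac1\varepsilon-\log2-4\pi K\ \ge\ \tfrac14\log\tfrac1\varepsilon>0 .
$$
So $L$ increases and stays positive for all time. Gronwall's inequality gives
$$
L(t)\ \ge\ \tfrac14\,e^{t/2\pi}\log\tfrac1\varepsilon\qquad\text{for all }t\ge0 .
$$

The real point $a(t)$ lies in the closure of $T_t$, so $\omega(F(a(t)),t)=1$ by (14). On the other hand, $\omega(0,t)=0$ by oddness. These two points are joined by the arc $F([0,a(t)])\subset\overline\Omega$, whose length is at most $2a\le a/b=e^{-L}$. Therefore
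$$
\|\nabla\omega(\cdot,t)\|\ \ge\ e^{L(t)}\ \ge\ (1/\varepsilon)^{\frac14\exp(t/2\pi)} .
$$
This proves Theorem 1, and with it Theorem A. $\blacksquare$

**Remark.** The boundary regularity entered only through the facts in Section 2 and the $C^2$ chart of Lemma 2. So the proof applies unchanged to $C^{2,\alpha}$ domains, an extension that [Xu] indicates by a longer computation. We have not tried to reach the sharp asymptotic rate $2/\pi$ of [Z], which is not part of Theorem A.
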